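\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Bad}{Bad}

\begin{document}

\title[Intrinsic approximation with reduced denominators]{Intrinsic approximation on Cantor sets with reduced denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mahler asked how well points of the middle third Cantor set $K$ can be approximated by rationals $a/q\in K$. When $q$ is replaced by the unreduced denominator read off from the ternary expansion, there is a Khintchine law, and the badly approximable points have positive dimension. We show that both statements fail for the true denominator. The intrinsically badly approximable points form a set of dimension zero, and for almost every $x\in K$ the inequality
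$$|x-a/q|<q^{-1}(\log q)^{-A}$$
has infinitely many solutions $a/q\in K$ for every $A>0$. These results hold for all missing digit sets of dimension greater than $0.2961$.
\end{abstract}

\maketitle

\section{Introduction}

Three classical theorems describe the approximation of real numbers by rationals. Dirichlet's theorem gives a rate that is valid for every number. Jarn\'ik's theorem says that on a set of full Hausdorff dimension this rate can only be improved by a constant. Khintchine's theorem determines the rates that are valid almost everywhere. In 1984 Mahler \cite{Mah} asked how closely points of the middle third Cantor set can be approximated by rationals that belong to it. This is now called intrinsic approximation.

Fix an integer $b\geq 3$ and a set $\D\subset\{0,\ldots,b-1\}$ with $2\leq \#\D<b$. The corresponding missing digit set is
$$K=\Big\{\sum_{j=1}^{\infty}x_jb^{-j}:x_j\in \D\Big\}.$$
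Its dimension is $\gamma=\log\#\D/\log b$. Let $\mu$ be the probability measure on $K$ obtained by choosing the digits independently and uniformly. Rationals $a/q$ will always be in lowest terms. For $\psi:\N\to(0,\infty)$ put
\begin{align*}
W(\psi)&=\{x\in K:|x-a/q|<\psi(q)\textrm{ for infinitely many }a/q\in K\},\\
\Bad(\psi)&=\Big\{x\in K:\inf_{a/q\in K}\psi(q)^{-1}|x-a/q|>0\Big\}.
\end{align*}
Every irrational point of $K\setminus W(\psi)$ belongs to $\Bad(\psi)$. We write
$$\psi_A(q)=q^{-1}(\log 3q)^{-A}.$$
The analogue of Dirichlet's theorem is due to Broderick, Fishman and Reich.

\begin{theorem}[\cite{BFR}]\label{Dirichlet}
There exists $C>0$ such that $W(C\psi_{1/\gamma})$ contains every irrational point of $K$.
\end{theorem}

Accordingly, we call the elements of $\Bad(\psi_{1/\gamma})$ intrinsically badly approximable.

A rational in $K$ whose expansion has minimal preperiod $i$ and minimal period $l$ can be written as a fraction with denominator $q_{\rm int}=b^i(b^l-1)$. This fraction need not be reduced, and the cancellation is difficult to control. To study the optimality of Theorem \ref{Dirichlet}, Fishman and Simmons \cite{FS} therefore developed a metric theory with $q_{\rm int}$ in place of $q$. For this height Fishman, Merrill and Simmons \cite{FMS} showed that the badly approximable points of sets such as the middle third Cantor set have positive Hausdorff dimension. Tan, Wang and Wu then obtained the exact analogue of Khintchine's theorem.

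\begin{theorem}[\cite{TWW}]\label{Khintchine}
Let $K$ be the middle third Cantor set and let $\psi$ be non-increasing. The set of $x\in K$ such that $|x-r|<\psi(q_{\rm int}(r))$ for infinitely many rationals $r\in K$ has $\mu$-measure zero or one according as
\begin{equation}\label{series}
\sum_{n=1}^{\infty}n\,(3^n\psi(3^n))^{\gamma}
\end{equation}
converges or diverges.
\end{theorem}

Since $q\leq q_{\rm int}$, divergence of \eqref{series} implies $\mu(W(\psi))=1$. In particular $\mu(W(\psi_A))=1$ for $A\leq 2/\gamma$. These works leave open two questions about Mahler's problem in its original form. Does convergence of \eqref{series} imply $\mu(W(\psi))=0$? What is the dimension of $\Bad(\psi_{1/\gamma})$? We answer both.

Several neighbouring problems have been solved. See \cite{LSV} for approximation by triadic rationals, \cite{CY} for dyadic rationals, and \cite{BHZ} for arbitrary rationals. Daviaud \cite{Dav} has recently proved a dimension formula for intrinsic approximation by rationals whose denominators have a bounded number of prime factors.

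\subsection{Statement of results}

Call $\delta\in(0,1)$ \emph{admissible} if, as $X\to\infty$, there are $X^{1-o(1)}$ primes $p\leq X$ such that no prime factor of $p-1$ exceeds $X^{\delta}$. R.~C.~Baker and Harman \cite[Theorem 1]{BH} proved that for $\delta=0.2961$ and all large $X$ there are at least $X/(\log X)^{C}$ such primes, where $C$ is a constant. Thus $0.2961$ is admissible. This is the only deep result that we use.

\begin{theorem}\label{Main}
Let $K$ be a missing digit set of dimension $\gamma$ and let $\delta$ be admissible.
\begin{enumerate}
\item If $0<A<1/\delta$, then $\Bad(\psi_A)$ has packing dimension zero, and hence Hausdorff dimension zero.
\item Suppose that $\gamma>\delta$ and $1<\beta<(\gamma+\delta)/(2\delta)$. For $\mu$-almost every $x$ and all sufficiently large $T$, there exists $a/q\in K$ with
$$q\leq T\quad\textrm{and}\quad |x-a/q|<T^{-1}\exp\big(-(\log\log T)^{\beta}\big).$$
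Moreover, for all sufficiently large $T$,
$$\#\{a/q\in K:q\leq T\}\geq T^{\gamma}\exp\big((\log\log T)^{\beta}\big).$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
Suppose that $\gamma>0.2961$. Then the set of intrinsically badly approximable points has dimension zero. Also $\mu(W(\psi))=1$ whenever $\psi$ is non-increasing and, for some $A>0$, we have $\psi(T)\geq\psi_A(T)$ for infinitely many $T$.
\end{corollary}

\begin{proof}
Take $\delta=0.2961$. The first claim is Theorem \ref{Main}.1 with $A=1/\gamma$. For large $T$ as in the second claim, the rational given by Theorem \ref{Main}.2 satisfies $|x-a/q|<\psi_A(T)\leq\psi(T)\leq\psi(q)$. If $x$ is irrational then infinitely many distinct rationals arise in this way.
\end{proof}

For the middle third Cantor set we have $2/\gamma<3.17$, and we may take $A=3.37$ and $\beta=3/2$. So for $\psi=\psi_{3.37}$ the series \eqref{series} converges, and yet $W(\psi)$ contains all of $K$ apart from a set of dimension zero. By the corollary, no power of the logarithm is critical for $\mu$. The corollary also contains the divergence statement for $W(\psi)$ mentioned above, because divergence of \eqref{series} forces $\psi(3^n)\geq 3^{-n}n^{-3/\gamma}$ infinitely often.

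The best earlier lower bound that we know for the number of rationals in $K$ with $q\leq T$ is of order $T^{\gamma}\log T$; see \cite{RSTW} for a discussion of this counting problem. Our bound is consistent with the upper bound $T^{\gamma+o(1)}$ conjectured in \cite{BFR}.

Any smaller admissible exponent improves our numerical values. Lichtman \cite{Lic} obtains $0.2844$, and Erd\H{o}s conjectured that arbitrarily small exponents are admissible. His conjecture and Theorem \ref{Main}.1 together give dimension zero for every $K$ and every $A$. We do not decide whether $\Bad(\psi_{1/\gamma})$ is empty, and we do not identify a series to replace \eqref{series}.

Our starting point is the method used by Baker and Farmer \cite{BF} to study recurrence on self-conformal sets. They describe a return of an orbit by a cylinder around a periodic point, and prove a second moment estimate that holds uniformly under localisation. We apply this scheme to returns in an arithmetic sense. Suppose that $g$ divides $b^l-1$, and that the integer formed by the first $n$ digits of $x$ returns to its residue class modulo $g$ after $l$ further digits. Then $g$ cancels from the denominator of the associated eventually periodic point. For a single $g$ this is rare. However, a construction of Erd\H{o}s \cite{Erd} supplies periods $l$ for which very many $g$ are available, and we show that the corresponding events are sufficiently independent. Where \cite{BF} concludes with a density lemma, our proof of dimension zero uses the graph container algorithm of Kleitman and Winston \cite{KW}.\\

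\noindent\textbf{Notation.} We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. In the next section all asymptotic notation refers to the limit $Q\to\infty$, with $K$, $\delta$ and the other exponents fixed, and $Q$ is always assumed to be sufficiently large.

\section{Proof of Theorem \ref{Main}}

We first set up the objects that are common to both parts. For a word $I=(i_1,\ldots,i_n)\in\D^n$ let $|I|=n$ and $[I]=\sum_{j=1}^n i_jb^{n-j}$. The cylinder $K_I$ consists of the points having an expansion with digits in $\D$ that begins with $I$. Its diameter is at most $b^{-n}$, and no point lies in more than two cylinders of the same length.

Let $\epsilon>0$ be small, with $1/\epsilon\in\N$. It will be chosen separately in each part. Given a large integer $Q$, define $X$ by
$$\log Q=X^{\delta+\epsilon}.$$
Consider the primes $p\leq X$ for which $p-1$ has no prime factor exceeding $X^{\delta}$, and let $\PP$ be the larger half of them. Put
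$$N=\#\PP,\qquad X_0=\min\PP,\qquad \Pi=\prod_{p\in\PP}p,\qquad L=\prod_{\ell\leq X^{\delta}}\ell^{\lfloor\log X/\log \ell\rfloor},$$
where $\ell$ runs over primes. These quantities have the following properties.
\begin{itemize}
\item Since $\delta$ is admissible,
\begin{equation}\label{primes}
N=X^{1-o(1)},\qquad X_0=X^{1-o(1)},\qquad \log\Pi\leq X\log X.
\end{equation}
In particular every element of $\PP$ exceeds $b$.
\item Each prime power in the definition of $L$ lies between $X^{1/2}$ and $X$. So Chebyshev's estimates give
\begin{equation}\label{period}
\log L\asymp X^{\delta}.
\end{equation}
Hence $L=Q^{o(1)}$, while $L$ exceeds every fixed power of $X$.
\item We have $p-1\mid L$ for each $p\in\PP$. By Fermat's little theorem,
\begin{equation}\label{Fermat}
\Pi\mid b^{l}-1\quad\textrm{whenever }L\mid l.
\end{equation}
\end{itemize}
We identify $\Z_{\Pi}=\Z/\Pi\Z$ with $\{0,\ldots,\Pi-1\}$. All of our rationals come from the next lemma.

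\begin{lemma}\label{closing}
Let $J$ and $V$ be words over $\D$, with $|V|$ a positive multiple of $L$. Then $[JV]-[J]\equiv[V]\pmod{\Pi}$. If a divisor $g$ of $\Pi$ divides $[V]$, then $K_{JV}$ contains a rational with denominator at most $b^{|JV|}/g$.
\end{lemma}

\begin{proof}
We have $[JV]-[J]=(b^{|V|}-1)[J]+[V]$, so the congruence follows from \eqref{Fermat}. The point with expansion $JVVV\cdots$ lies in $K_{JV}$ and equals
$$\frac{[JV]-[J]}{b^{|J|}(b^{|V|}-1)}.$$
Both the numerator and the denominator are divisible by $g$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}.1. (Dimension part)}

Fix $A'$ with $\max\{A,1\}<A'<1/\delta$, and take $\epsilon$ so small that
$$\tau:=\frac{A'(\delta+2\epsilon)}{1-\epsilon}<1.$$
Define
$$k=\Big\lceil\frac{A'\log Q}{\log X}\Big\rceil,\qquad M=\lfloor X^{\delta+2\epsilon}\rfloor,\qquad H=X^{k/\epsilon},\qquad \eta=\Big(\frac{N}{4XM}\Big)^{k/(1-\epsilon)}.$$
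As $\delta+2\epsilon<1$, we have $k\leq M\leq N/2$, and therefore $b^M\leq\Pi$. Since $X^k=Q^{A'+o(1)}$, it follows from \eqref{primes} that
\begin{equation}\label{sizes}
X_0^k=Q^{A'+o(1)},\qquad \eta^{-1}=Q^{\tau+o(1)},\qquad H\geq Q,\qquad \log H=o(M).
\end{equation}

For an integer $u$ let $\omega(u)$ be the number of $p\in\PP$ dividing $u$. We call $u,u'\in\Z_{\Pi}$ \emph{adjacent} if $\omega(u-u')\geq k$. Each element is adjacent to itself, as $\omega(0)=N$. A subset of $\Z_\Pi$ is \emph{independent} if no two distinct elements of it are adjacent. A \emph{block} is a set of the form $\Z_{\Pi}\cap[jb^M,(j+1)b^M)$ with $j\in\Z$.

The following moment estimate is the heart of the proof. It holds however small the density of $C$ may be. The upper bound within it uses the observation behind Gallagher's larger sieve \cite{Gal}, that a small non-zero difference has few large prime factors.

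\begin{lemma}\label{pairs}
Let $C\subseteq\Z_{\Pi}$ be non-empty, and suppose that every block meeting $C$ contains at least $H$ elements of $C$. Then at least $\eta(\#C)^2$ pairs $(u,u')\in C\times C$ are adjacent.
\end{lemma}

\begin{proof}
Choose $u$ and $u'$ independently and uniformly from $C$, and put $Z=\omega(u-u')$. For every positive integer $d$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{collision}
\Prob(d\mid u-u')=\sum_{a\bmod d}\Prob(u\equiv a \bmod d)^2\geq\frac1d.
\end{equation}
The number of ordered $k$-tuples of distinct primes in $\PP$ whose product divides $u-u'$ is $Z(Z-1)\cdots(Z-k+1)$. This vanishes when $Z<k$. Summing \eqref{collision} over all ordered $k$-tuples of distinct primes in $\PP$, we obtain
\begin{equation}\label{lower}
\E\big(Z^k\mathbf 1_{Z\geq k}\big)\geq \frac{N(N-1)\cdots(N-k+1)}{X^{k}}\geq\Big(\frac{N}{2X}\Big)^k.
\end{equation}

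Now let $m=k/\epsilon\in\N$. We have
$$\E Z^m=\sum_{p_1,\ldots,p_m\in\PP}\Prob\big(\operatorname{lcm}(p_1,\ldots,p_m)\mid u-u'\big).$$
By the identity in \eqref{collision}, this is a convex function of the common law of $u$ and $u'$. That law is a weighted average of the uniform laws on the non-empty sets $C\cap B$, where $B$ is a block. Suppose that $u$ and $u'$ are drawn independently from one of these sets. Then $u=u'$ with probability at most $1/H$, and in that case $Z=N\leq X$. Otherwise $0<|u-u'|<b^M$, and so $Z\leq M$ because the primes in $\PP$ exceed $b$. By convexity the original law therefore satisfies
\begin{equation}\label{upper}
\E Z^m\leq X^m/H+M^m\leq 2M^m.
\end{equation}
H\"older's inequality, \eqref{lower} and \eqref{upper} give
$$\Big(\frac{N}{2X}\Big)^k\leq\Prob(Z\geq k)^{1-\epsilon}(\E Z^m)^{\epsilon}\leq \Prob(Z\geq k)^{1-\epsilon}(2M)^k.$$
Hence $\Prob(Z\geq k)\geq\eta$.
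\end{proof}

We next use the algorithm of Kleitman and Winston \cite{KW} to show that the independent sets are covered by a small family of locally sparse sets.

\begin{proposition}\label{containers}
There is a family $\mathcal C$ of subsets of $\Z_{\Pi}$ with the following properties:
\begin{enumerate}
\item every independent set is contained in a member of $\mathcal C$;
\item a member of $\mathcal C$ contains at most $4H$ of any $b^M$ consecutive residues modulo $\Pi$;
\item $\log\#\mathcal C\leq Q^{\tau+o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $C\subseteq\Z_{\Pi}$ let $C^*$ be the union of those sets $C\cap B$, with $B$ a block, that have at least $H$ elements. If $C^*$ is non-empty, then by Lemma \ref{pairs} some element of $C^*$ is adjacent to at least $\eta\#C^*$ elements of $C^*$. Let $u(C)$ be the least such element.

Given an independent set $S$, start with $F=\emptyset$ and $C=\Z_{\Pi}$. As long as $C^*\neq\emptyset$, put $u=u(C)$ and do the following.
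\begin{itemize}
\item If $u\notin S$, delete $u$ from $C$.
\item If $u\in S$, add $u$ to $F$ and delete from $C$ every element adjacent to $u$.
\end{itemize}
In either case $u$ leaves $C$, so the process stops. The inclusions $F\subseteq S\subseteq F\cup C$ are preserved because $S$ is independent. Let $\mathcal C$ be the family of all final sets $F\cup C$ obtained as $S$ varies. Then (1) holds.

The set $C^*$ never gains elements, and each addition to $F$ multiplies its size by at most $1-\eta$. It is non-empty just before every such addition. So \eqref{primes} and \eqref{sizes} give
\begin{equation}\label{fingerprint}
\#F\leq 1+\eta^{-1}\log\Pi\leq Q^{\tau+o(1)}\leq H.
\end{equation}
At the end every block contains fewer than $H$ elements of $C$. A run of $b^M$ consecutive residues meets at most three blocks, allowing for the last block to be short. Together with \eqref{fingerprint} this proves (2).

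An element examined during the process belongs to $S$ if and only if it belongs to the final set $F$. Thus the whole process, and with it the final set $C$, can be reconstructed from the final set $F$. By \eqref{fingerprint} there are at most $(\Pi+1)^{Q^{\tau+o(1)}}$ possibilities for $F$. Since $\log\Pi=Q^{o(1)}$, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.1]
For $c>0$ let
$$E_c=\{x\in K:|x-a/q|\geq c\psi_A(q)\textrm{ for all }a/q\in K\}.$$
As $\Bad(\psi_A)=\bigcup_{j\in\N}E_{1/j}$, it is enough to show that each $E_c$ has upper box dimension zero.

Suppose that $I\in\D^Q$ and that $K_I$ contains a point $x\in E_c$. For $0\leq n\leq Q$ let $P_n=[(i_1,\ldots,i_n)]$. We claim that
\begin{equation}\label{noreturn}
\omega(P_{n'}-P_n)<k\quad\textrm{whenever }0\leq n<n'\leq Q\textrm{ and }n\equiv n'\bmod L.
\end{equation}
If not, $P_{n'}-P_n$ is divisible by a divisor $g\geq X_0^k$ of $\Pi$. Lemma \ref{closing} then gives $a/q\in K$ with $q\leq b^{n'}/g$ and $|x-a/q|\leq b^{-n'}$. Therefore
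$$c\big(\log (3b^Q)\big)^{-A}\leq q|x-a/q|\leq X_0^{-k}=Q^{-A'+o(1)}.$$
Since $A'>A$, this is impossible once $Q$ is large in terms of $c$. The claim follows.

By \eqref{noreturn}, for each $r\in\{0,\ldots,L-1\}$ the set
$$\{P_n\bmod\Pi:0\leq n\leq Q,\ n\equiv r\bmod L\}$$
is independent. So it is contained in some $C_r\in\mathcal C$. There are at most $(\#\mathcal C)^L$ choices for $(C_0,\ldots,C_{L-1})$.

Fix one such choice, and reveal the digits of $I$ in groups of $M$. When $P_n$ is known, $P_{n+M}$ is one of the $b^M$ consecutive integers beginning with $b^MP_n$. These are distinct modulo $\Pi$, and $P_{n+M}\bmod\Pi$ must lie in a prescribed member of $\mathcal C$. So there are at most $4H$ possibilities for the next $M$ digits. It follows that
$$\#\{I\in\D^Q:K_I\cap E_c\neq\emptyset\}\leq(\#\mathcal C)^L(4H)^{Q/M}b^M.$$
By \eqref{period}, \eqref{sizes} and Proposition \ref{containers}, the logarithm of the right hand side is at most
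$$Q^{\tau+o(1)}+\frac{Q\log 4H}{M}+M\log b=o(Q).$$
Thus $E_c$ can be covered by $e^{o(Q)}$ sets of diameter at most $b^{-Q}$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{Main}.2. (Measure part)}

In this part we append $t$ digits of our own choosing to a prefix of $x$ before closing it up periodically. This multiplies the unreduced denominator by $b^t$, but it allows us to cancel a factor that is larger still.

Choose $\epsilon$ and $\kappa$ so that
\begin{equation}\label{kappa}
\beta(\delta+\epsilon)<\kappa<\frac{\gamma+\delta}{2}.
\end{equation}
We now set
$$k=\lfloor X^{\kappa}\rfloor,\qquad t=\lfloor k\log_bX_0\rfloor-k.$$
Then $k\leq N$, $0<t\leq L/2$, and
\begin{equation}\label{tsize}
(X_0/b^2)^k\leq b^t\leq (X_0/b)^k.
\end{equation}
Let $\mathcal G$ be the set of products of $k$ distinct elements of $\PP$, and let
$$\mathcal R=\{u\in\Z_{\Pi}: g\mid u+[U]\textrm{ for some }g\in\mathcal G\textrm{ and }U\in\D^t\}.$$
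Our first lemma is a quasi-independence estimate for the congruences defining $\mathcal R$.

\begin{lemma}\label{secondmoment}
We have $\#\mathcal R\geq \exp(-X^{\delta})\,\Pi$.
\end{lemma}

\begin{proof}
Let $u$ be uniform on $\Z_{\Pi}$ and put
$$Y=\frac{1}{\#\mathcal G\,\#\D^t}\sum_{g\in\mathcal G}\sum_{U\in\D^t}g\,\mathbf 1_{g\mid u+[U]}.$$
Then $\E Y=1$, and $Y$ vanishes outside $\mathcal R$. The Cauchy--Schwarz inequality gives $\#\mathcal R/\Pi\geq 1/\E Y^2$.

Let $d=\gcd(g,g')$. The conditions $g\mid u+[U]$ and $g'\mid u+[U']$ are compatible only if $d\mid [U]-[U']$. In that case they hold together with probability $d/(gg')$. Hence
\begin{equation}\label{gcdsum}
\E Y^2=\frac{1}{(\#\mathcal G)^2}\sum_{g,g'\in\mathcal G}d\;\Prob\big(d\mid[U]-[U']\big),
\end{equation}
where $U$ and $U'$ are now independent and uniform on $\D^t$.

Suppose that $d$ has $m$ prime factors, so that $d\leq X^m$. Let $j$ be the largest integer with $b^j\leq(X_0/b^2)^m$. Then $b^j\leq d$, and $j\leq t$ by \eqref{tsize}. Given $U'$ and all but the last $j$ digits of $U$, at most one choice of those $j$ digits makes $[U]-[U']$ divisible by $d$. So the summand in \eqref{gcdsum} is at most $X^mb^{-\gamma j}\leq b\Lambda^m$, where
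$$\Lambda=X(X_0/b^2)^{-\gamma}=X^{1-\gamma+o(1)}.$$
For fixed $g$, the proportion of $g'\in\mathcal G$ sharing $m$ prime factors with $g$ is at most $\binom km(k/N)^m$. Therefore
$$\E Y^2\leq b\sum_{m=0}^k\binom km\Big(\frac{k\Lambda}{N}\Big)^m\leq b\exp\Big(\frac{k^2\Lambda}{N}\Big)=b\exp\big(X^{2\kappa-\gamma+o(1)}\big).$$
By \eqref{kappa} this is at most $\exp(X^{\delta})$.
\end{proof}

To pass from residues to words we use a standard Fourier argument, of the type found in \cite{CDG}.

\begin{lemma}\label{equidistribution}
Let $n\geq L/2$ and let $V$ be uniform on $\D^n$. Then $\Prob([V]\equiv u\bmod\Pi)\geq 1/(2\Pi)$ for every $u\in\Z_{\Pi}$.
\end{lemma}

\begin{proof}
Write $\|\xi\|$ for the distance from $\xi$ to $\Z$, and let
$$f(\xi)=\frac{1}{\#\D}\Big|\sum_{i\in\D}e^{2\pi\sqrt{-1}\,i\xi}\Big|.$$
Let $\Delta\in\{1,\ldots,b-1\}$ be the difference of two elements of $\D$. Considering the two corresponding terms, we see that there exists $\lambda\in(0,1)$, depending only on $b$, such that $f(\xi)\leq\lambda$ whenever $\|\Delta\xi\|\geq 1/(2b)$.

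Suppose that $\Pi\nmid h$. Since $\Pi$ is coprime to $b\Delta$, we have $\|\Delta hb^j/\Pi\|\geq1/\Pi$ for every $j\geq0$. If this distance is less than $1/(2b)$, then it is multiplied by $b$ when $j$ increases by one. So among any $s=\lceil\log_b\Pi\rceil$ consecutive values of $j$ there is one for which it is at least $1/(2b)$. Fourier inversion now gives
$$\Big|\Prob([V]\equiv u\bmod\Pi)-\frac1\Pi\Big|\leq\max_{\Pi\nmid h}\prod_{j=0}^{n-1}f(hb^j/\Pi)\leq\lambda^{\lfloor n/s\rfloor}.$$
This is at most $1/(2\Pi)$, because $\log\Pi\leq X\log X$ and, by \eqref{period}, $n\geq X^3$.
\end{proof}

\begin{proposition}\label{mostcylinders}
For all but a proportion at most $\exp(-\sqrt Q)$ of the words $I\in\D^{Q+k}$, the cylinder $K_I$ contains a rational with denominator at most $b^Q$.
\end{proposition}

\begin{proof}
For $1\leq j\leq Q/L$ let $I_j$ be the suffix of $I$ of length $jL-t$. Suppose that $b^t[I_j]\bmod\Pi$ belongs to $\mathcal R$ for some $j$. Then there are $U\in\D^t$ and $g\in\mathcal G$ with $g\mid[I_jU]$. Write $I=JI_j$ and apply Lemma \ref{closing} with $V=I_jU$. By \eqref{tsize}, we obtain a rational in $K_{IU}\subseteq K_I$ whose denominator is at most
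$$b^{Q+k+t}X_0^{-k}\leq b^Q.$$

Now choose $I$ uniformly at random, and let $I_0$ be the empty word. We have $I_j=V_jI_{j-1}$, where the words $V_j$ are independent, uniformly distributed, and of length at least $L/2$. Moreover
$$b^t[I_j]=b^{t+|I_{j-1}|}[V_j]+b^t[I_{j-1}],$$
and $b$ is invertible modulo $\Pi$. By Lemmas \ref{secondmoment} and \ref{equidistribution}, the conditional probability that $b^t[I_j]\bmod\Pi$ belongs to $\mathcal R$, given $I_{j-1}$, is at least $\frac12\exp(-X^{\delta})$. So the probability that this fails for every $j$ is at most
$$\exp\Big(-\tfrac12\exp(-X^{\delta})\lfloor Q/L\rfloor\Big)=\exp\big(-Q^{1-o(1)}\big)\leq\exp(-\sqrt Q).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.2]
Given a large $T$, let $Q=\lfloor\log_bT\rfloor$. By \eqref{kappa},
\begin{equation}\label{gain}
(\log\log T)^{\beta}\asymp X^{\beta(\delta+\epsilon)}=o(k).
\end{equation}
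The series $\sum_Q\exp(-\sqrt Q)$ converges. So by Proposition \ref{mostcylinders} and the Borel--Cantelli lemma, for $\mu$-almost every $x$ and all large $T$ there exists $a/q\in K$ with $q\leq b^Q\leq T$ and
$$|x-a/q|\leq b^{-Q-k}\leq T^{-1}b^{1-k}.$$
Together with \eqref{gain} this proves the first assertion.

At least half of the $b^{\gamma(Q+k)}$ cylinders of length $Q+k$ contain a rational with denominator at most $T$, and each rational lies in at most two of them. Hence
$$\#\{a/q\in K:q\leq T\}\geq\tfrac14b^{\gamma(Q+k)}\geq\tfrac14T^{\gamma}b^{\gamma(k-1)}.$$
The second assertion now follows from \eqref{gain}.
\end{proof}

\end{document}
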